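# Evaporation and lifetime of nonlinear Dirac solitons in external potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time dynamics of the Gross–Neveu and Alexeeva–Barashenkov–Saxena equations under spatial potentials is studied analytically. For the harmonic potential, and for every potential whose slope grows at least like a positive power, it is proved that each classical solution of finite charge splits into two pulses moving at the speed of light. No smallness is assumed, so every trapped soliton is eventually destroyed. For $V=V_2x^2/2$, the longest lifetime in the Gross–Neveu model is $\exp[(S_*+o(1))/\sqrt{V_2}]$ as $V_2\to0$. The constant $S_*\approx3.095$ is explicit, and it is attained at the frequency $\omega_*\approx0.652$. For $V=-V_1x$, solitary waves of every frequency are constructed which follow the hyperbolic motion of the collective coordinate theory up to times $\exp(e^{c/V_1})$.

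> Simulations show Dirac solitons oscillating in a harmonic trap with no visible loss. An electrostatic barrier, however, is never opaque to a Dirac field. This work proves that the self-interaction cannot stop the leak, whatever the charge, and determines how long it can delay it.

## I. Introduction

The motion of a nonlinear Dirac soliton in an external field is usually described by collective coordinates, which treat it as a relativistic particle [1,2]. Simulations of the Gross–Neveu (GN) equation [2] and of the Alexeeva–Barashenkov–Saxena (ABS) equation [3,4] departed from this description once instabilities set in. Using Lakoba's algorithm [5], Mellado-Alcedo and Quintero [6] found that most of these instabilities were numerical. Apart from the ABS waves of low frequency, their solitons persisted under linear and harmonic potentials, in the latter case up to $t=10^4$. Such computations cannot decide what happens as $t\to\infty$.

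The related analytical results concern other regimes. Without potential, the linearization at weakly relativistic GN solitons has only the eigenvalues forced by symmetry [7]. Without nonlinearity, a polynomial potential gives continuous spectrum [8] and metastable states [9]. Without mass or potential, solutions of any size scatter [10] and decay locally [11]. Pulses moving at the speed of light also occur in the massless equation with a potential [12]. In the massive one-dimensional case, the decay theorem of Ref. [11] requires small odd data and special nonlinearities.

The aim of this study is to treat mass, potential and large nonlinearity together. Three results are obtained for both models.

1. Under a harmonic potential, all the charge of every solution escapes (Theorem 1).
2. Suitably prepared solitons of every frequency survive for a doubly exponential time under a weak linear potential, and for an exponential time under a weak harmonic one (Theorems 2 and 3).
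3. The lifetime of an arbitrary solution in the harmonic trap obeys an exponential upper bound, whose exponent is sharp for the GN model (Theorem 4).

Several tools are borrowed. The charge bound along characteristics goes back to Delgado and Huh [13], and Sobolev norms in null coordinates were used in Ref. [14]. The profiles of Sec. IV are weakly nonlocal solitary waves in the sense of Boyd [15], selected by a Melnikov-type condition. Accelerated solitons are classical for the Schrödinger equation [16], and have been studied for other fields in Rindler coordinates [17].

Section II collects the estimates along characteristics, and Sec. III proves the evaporation. The long-lived waves are built in Sec. IV, and the maximal lifetime is found in Sec. V. Section VI gives the conclusions.

## II. GN and ABS equations along the characteristics

For $\Psi=(u,v)$ and a real potential $V\in C^1$, the equations read

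$$
\begin{aligned}
u_t+u_x&=-iVu-iv+i(\kappa|v|^2u+v^2u^*),\\
v_t-v_x&=-iVv-iu+i(\kappa|u|^2v+u^2v^*).
\end{aligned}\tag{1}
$$

The GN model has $\kappa=1$. The ABS model of Ref. [6] has $\kappa=0$, after the change $v\to-v$. Initial data belong to $C^1\cap L^2$, and $\|\cdot\|$ denotes an $L^2$ norm.

The densities $\rho=|u|^2+|v|^2$ and $j=|u|^2-|v|^2$ satisfy $\rho_t+j_x=0$. Integration over characteristic triangles shows that $Q=\int\rho\,dx$ is conserved, and that

$$
2\int_{x-t=\rm const}|v|^2dx\le Q,\qquad 2\int_{x+t=\rm const}|u|^2dx\le Q.\tag{2}
$$

The cubic terms are bounded by $2|v|^2|u|$ and $2|u|^2|v|$. Hence, for two points of a right-moving characteristic, Gronwall's inequality gives

$$
|u(x_2)|\le e^{Q}\Big(|u(x_1)|+\Big|\int_{x_1}^{x_2}|v|\,dx\Big|\Big),\tag{3}
$$

and likewise for $v$. A second use of Gronwall's inequality bounds $\Psi$ on each compact triangle. The unique local $C^1$ solution is therefore global.

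In a given region, let $u^\sharp(t-x)$ be the supremum of $|u|$ on each right-moving characteristic. Let $v^\sharp(t+x)$ be that of $|v|$ on each left-moving one.

Equation (1) can also be integrated in $x$. Consider a trapezoid $x_1\le x\le x_2$, $t\in J(x)$, where $J(x)$ is an interval $J$ shortened at both ends by $x_2-x$. The case $J=\mathbb R$ is allowed. By (3) and Minkowski's inequality, $n(x)=\|\Psi(x,\cdot)\|_{L^2(J(x))}$ satisfies $n(x)\le C[n(x_2)+\int_x^{x_2}n]$. Gronwall's inequality and (3) then yield

$$
\sup_x n(x)+\|u^\sharp\|+\|v^\sharp\|\le C\,n(x_2),\tag{4}
$$

where $C$ depends only on $x_2-x_1$ and on an upper bound for $Q$.

## III. Evaporation under superlinear potentials

Let $W(x)=\int_0^xV$, and assume that for some $\alpha,p>0$

$$
|V'(x)|\ge\alpha|x|^p\quad\text{for large }|x|.\tag{5}
$$

This includes every polynomial of degree at least two.

**Theorem 1.** *Under (5), every solution of finite charge satisfies*

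$$
\int_{\mathbb R}\int_{|x|\le R}\rho\,dx\,dt\le CQ\tag{6}
$$

*for each $R$, with $C$ depending only on $V$, $R$ and an upper bound for $Q$. Moreover, there are $f_\pm\in L^2$ with $\|f_+\|^2+\|f_-\|^2=Q$ such that, as $t\to\infty$,*

$$
\|u-e^{-iW}f_+(x-t)\|+\|v-e^{iW}f_-(x+t)\|\to0.\tag{7}
$$

The proof uses the fields $U=e^{iW}u$ and $Y=e^{-iW}v$, which obey

$$
U_t+U_x=-ie^{2iW}Y+\text{cubic terms},\qquad Y_t-Y_x=-ie^{-2iW}U+\text{cubic terms}.\tag{8}
$$

Far from the origin the mass terms oscillate rapidly. By (2), the cubic terms only produce functions of bounded variation along characteristics, and these cannot cancel the oscillation.

### A. The mass term

Fix $b\in(1/4,1/2)$ so close to $1/2$ that $d=(2+p)(2b-\frac12)-1>0$. For large $R$, split $x\ge R$ into blocks $[X,2X]$ with $X=2^nR$. On each block expand

$$
U=\sum_lU_l(t-x)e^{2\pi ilx/X},\qquad Y=\sum_lY_l(t+x)e^{2\pi ilx/X}.
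$$

With $\langle l\rangle=1+|l|$, define $[U]^2=\sup_X\sum_l\langle l\rangle^{2b}\|U_l\|^2$, and similarly $[Y]$.

**Lemma 1.** *Let $P$ be the primitive of $e^{2iW}Y$ along right-moving characteristics that vanishes at $x=R$. Measured in the same way as $U$, it satisfies*

$$
\|P^\sharp\|+[P]\le\delta_R[Y],\qquad \delta_R=C\alpha^{1/2-2b}R^{-d},\tag{9}
$$

*where $C$ depends only on $b$ and $p$. The same holds for $e^{-2iW}U$ along left-moving characteristics.*

*Proof.* On one block, expand $F=e^{2iW}Y$ in the same way as $U$, and take the Fourier transform in $t-x$. Since $t+x=(t-x)+2x$,

$$
\hat F_j(E)=\sum_lc_{j-l}(E)\hat Y_l(E),
$$

where $c_m(E)$ are the Fourier coefficients of $e^{2i(W+Ex)}$ on the block.

Parseval's identity gives $\sum|c_m|^2=1$. Van der Corput's lemma [18] states that $|\int_Ie^{i\phi}|\le C(\min_I|\phi''|)^{-1/2}$. It gives $|c_m|^2\le C/\lambda$ with $\lambda=\alpha X^{2+p}$, uniformly in $m$ and $E$. Therefore

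$$
\sum_{j,l}\frac{|c_{j-l}|^2}{\langle j\rangle^{2b}\langle l\rangle^{2b}}\le C\sum_m|c_m|^2\langle m\rangle^{1-4b}\le C\lambda^{1-4b},
$$

where the last sum has been split at $|m|=\lambda$. The Cauchy–Schwarz inequality and Plancherel's theorem imply

$$
\sum_j\langle j\rangle^{-2b}\|F_j\|^2\le C\lambda^{1-4b}[Y]^2.
$$

Along a characteristic,

$$
\int_X^xF=(x-X)F_0+X\sum_{j\ne0}F_j\frac{e^{2\pi ijx/X}-1}{2\pi ij}.
$$

Since $b<1/2$, both the supremum of this function and its Fourier norm with weight $\langle j\rangle^b$ are at most $CX(\sum\langle j\rangle^{-2b}|F_j|^2)^{1/2}$. After integration over the characteristics, the block contributes at most $C\alpha^{1/2-2b}X^{-d}[Y]$. On later blocks its contribution is constant along each characteristic. Summing over $X$ proves (9). ∎

### B. Proof of Theorem 1

Work in $x\ge R$, and set $U=Y=0$ for $|t|>T$. A right-moving characteristic enters the region $|t|\le T$ through $t=-T$ or $x=R$. A left-moving one enters only through $t=-T$. Writing $a^2=\int_{-T}^T|u(R,t)|^2dt$, the entering values satisfy

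$$
\|U_{\rm in}\|\le\sqrt Q+a,\qquad \|Y_{\rm in}\|\le\sqrt Q.
$$

On a right-moving characteristic put $Z=U+iP$. For $|t|<T$, Eq. (8) gives $|Z'|\le2|v|^2(|Z|+P^\sharp)$. Elsewhere $Z$ is constant, apart from at most two jumps of size at most $U^\sharp$. By (2), the supremum and total variation of $Z$ are at most $C(|U_{\rm in}|+P^\sharp)$. Its Fourier coefficients on any block obey the same bound divided by $\langle l\rangle$, and $\sum\langle l\rangle^{2b-2}<\infty$. The argument for $Y$ is identical.

Set $N_U=\|U^\sharp\|+[U]$ and $N_Y=\|Y^\sharp\|+[Y]$. These numbers are finite, because the total variation of $P$ has $L^2$ norm at most $2T\sqrt Q$. Lemma 1 now gives

$$
N_U\le K(\sqrt Q+a+\delta_RN_Y),\qquad N_Y\le K(\sqrt Q+\delta_RN_U).
$$

Here $K\ge1$ depends only on $b$ and on an upper bound for $Q$.

Choose $R$ so that $K^2\delta_R\le1/4$. Then $N_Y\le2K\sqrt Q+(\sqrt Q+a)/2$. On the other hand, the charge balance in $x>R$ gives

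$$
a^2\le Q+\int_{-T}^T|v(R,t)|^2dt\le Q+N_Y^2.
$$

Hence $a\le(4K+3)\sqrt Q$. Letting $T\to\infty$ and using Fatou's lemma, the untruncated fields satisfy

$$
\int_{\mathbb R}\rho(R,t)\,dt+N_U^2+N_Y^2\le CQ.\tag{10}
$$

Reflection in $x$, with $u$ and $v$ exchanged, gives the corresponding bound in $x\le-R$.

Estimate (6) follows from (10) and (4). The charge in $[-R,R]$ and its time derivative are both integrable, so this charge tends to zero. In $x>R$,

$$
\int_R^\infty|v(x,t)|^2dx\le\int_{R+t}^\infty(Y^\sharp)^2\to0.
$$

The suprema of the block contributions in Lemma 1 are summable in $L^2$. Thus $P$ converges as $x\to\infty$ on almost every characteristic. So does $Z$, which has finite variation. Consequently $U$ tends to a limit $f_+(x-t)$, dominated by $U^\sharp\in L^2$. Dominated convergence and the reflected argument prove (7), and charge conservation gives the identity for $f_\pm$. ∎

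By (7), the charge in $|x|\le ct$ tends to zero for every $c<1$. In the harmonic trap, the collective coordinate theory keeps the soliton in a bounded interval forever [6]. That description therefore fails eventually, for every frequency, initial velocity and trap strength.

## IV. Long-lived solitary waves

### A. Profile equation

Let $0<\omega<1$ for the GN model and $1/\sqrt2<\omega<1$ for the ABS model. Both potentials lead to an equation of the form

$$
w'+\tfrac\varepsilon2\Gamma(\varepsilon z)w=i\nu w-iw^*+i(\kappa|w|^2w+w^{*3}),\qquad \nu=N(\varepsilon z),\quad N(0)=\omega.\tag{11}
$$

With $w=\sqrt r\,e^{i\theta}$, it becomes

$$
r'/r=-2\sin2\theta+2r\sin4\theta-\varepsilon\Gamma,\qquad \theta'=\nu-\cos2\theta+r(\kappa+\cos4\theta).\tag{12}
$$

The function $H=r(\nu-\cos2\theta)+\frac12r^2(\kappa+\cos4\theta)$ satisfies

$$
H'=\varepsilon r\,[N'(\varepsilon z)-\Gamma(\varepsilon z)\theta'].\tag{13}
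$$

For $\varepsilon=0$, the soliton $w_\omega$ lies on $H=0$ and is given by

$$
\tan\theta=\sqrt{\frac{1-\omega}{1+\omega}}\tanh\big(\sqrt{1-\omega^2}\,z\big),\qquad r_\omega=\frac{2(\cos2\theta-\omega)}{\kappa+\cos4\theta}.
$$

Its charge is $Q_\omega=2\int r_\omega\,dz$. Since $\theta'=\cos2\theta-\omega$,

$$
M_0:=\omega Q_\omega+2\int r_\omega\theta'dz=4\int_{|2\theta|<\arccos\omega}\frac{\cos2\theta\,d\theta}{\kappa+\cos4\theta}.
$$

Integration in the variable $\sin2\theta$ shows that $M_0$ is the rest mass in Table I of Ref. [6].

Write $k(\nu)=\sqrt{1-\nu^2}$ for $|\nu|\le1$, and $k(\nu)=0$ otherwise. The first lemma produces profiles that decay through the barrier $|\nu|<1$.

**Lemma 2.** *Let $N$ and $\Gamma$ be smooth on $[0,\bar y]$, with $|N|<1$. They may depend smoothly on a parameter $\ell$ in a compact interval. Fix $\delta>0$. For $|h|\le1$, take the solution with $\theta(0)=0$, $H(0)=\varepsilon h$ and $r(0)$ near $r_\omega(0)$. For small $\varepsilon$ there is a continuous function $F(h,\ell)$ such that, uniformly as $\varepsilon\to0$,*

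$$
F\to h+\mathcal M,\qquad \mathcal M=\tfrac14[N'(0)Q_\omega-\Gamma(0)(M_0-\omega Q_\omega)].\tag{14}
$$

*At zeros of $F$, one has $w-w_\omega\to0$ locally uniformly and in $L^2(0,\bar y/\varepsilon)$, and*

$$
r(\bar y/\varepsilon)\le\exp\Big[-\frac1\varepsilon\Big(2\int_0^{\bar y}k(N)\,dy-\delta\Big)\Big].\tag{15}
$$

*Proof.* The initial value is well defined because $\partial_rH=1-\omega\neq0$ at the soliton center. Let $\theta_*=\frac12\arccos\nu$ and $k_0=\min k(N)$. Consider the box $|\theta-\theta_*|\le\vartheta$, $0<r\le\vartheta^2$, where $\vartheta\ll k_0$ is fixed.

For small $\varepsilon$, Eq. (12) gives $r'/r\le-2k+7\vartheta\le-k_0$ inside the box. On the sides $\theta=\theta_*\pm\vartheta$, one has $\nu-\cos2\theta=\pm2k\vartheta+O(\vartheta^2)$. Hence $\pm(\theta-\theta_*)'>0$ and $\pm H>0$ there.

The unperturbed soliton is strictly inside its box for all $z\ge z_0$, with $z_0$ fixed. Let $z_+$ be the first point after $z_0$ at which the solution reaches a side, or $\bar y/\varepsilon$ if there is none. By transversality, $z_+$ is continuous in $(h,\ell)$. By continuous dependence, $w\to w_\omega$ locally uniformly and $z_+\to\infty$.

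Set $F=H(z_+)/\varepsilon$. Integrating (13), with dominated convergence supplied by the decay of $r$, gives (14). If $F=0$, no side has been reached, so $z_+=\bar y/\varepsilon$. The bound on $r'/r$ then gives the $L^2$ convergence, and also (15) if $7\vartheta\bar y<\delta$. ∎

The second lemma is a WKB-type bound that remains valid across turning points.

**Lemma 3.** *Let $\nu\in C^1$ have at most two intervals of monotonicity, and suppose that*

$$
\Phi'=i\begin{pmatrix}\nu&-1\\1&-\nu\end{pmatrix}\Phi+f,\qquad |f|\le\chi(z)|\Phi|.
$$

*Then, for $0<\eta\le1$,*

$$
|\Phi(z_2)|\le\frac{16}{\eta^3}|\Phi(z_1)|\exp\Big|\int_{z_1}^{z_2}\Big[k(\nu)+\frac{\eta}{\sqrt{|1-\nu^2|+\eta}}+\frac{2\chi}{\sqrt\eta}\Big]dz\Big|.\tag{16}
$$

*Proof.* Write $\Phi=(A+iB,A-iB)/\sqrt2$ with complex $A,B$. Up to the source, $A'=-(1+\nu)B$ and $B'=-(1-\nu)A$. Put

$$
p_\pm=|1\pm\nu|+\eta,\qquad \mu=\sqrt{p_-/p_+},\qquad n=\mu|A|^2+\mu^{-1}|B|^2.
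$$

Then $\mu^{\pm1}\le\mu_0=\sqrt{3/\eta}$, and $\mu(1+\nu)+\mu^{-1}(1-\nu)=2(k^2+\eta)/\sqrt{p_+p_-}$. Hence

$$
|n'|\le\Big[|(\ln\mu)'|+\frac{2(k^2+\eta)}{\sqrt{p_+p_-}}+2\mu_0\chi\Big]n.
$$

Here $p_+p_-\ge|1-\nu^2|+\eta$, and the variation of $\ln\mu$ is at most $4\ln\mu_0$ on each interval of monotonicity. Returning from $n$ to $|\Phi|$ leaves a prefactor $\mu_0^5\le16\eta^{-3}$. ∎

### B. Linear potential

Let $V=-\varepsilon x$, so that $\varepsilon=V_1$.

**Theorem 2.** *For each admissible $\omega$ there is $c>0$ with the following property. For small $\varepsilon$ there are solutions and numbers $s_0$, with $\varepsilon s_0\to M_0/Q_\omega$, such that $\|\Psi(\cdot,0)-(w_\omega,w_\omega^*)(\cdot-s_0)\|\to0$ and*

$$
\sup_{|t|\le\exp(e^{c/\varepsilon})}\int\big|\rho(x,t)-2\gamma\,r_\omega\big(\gamma(x-q)\big)\big|\,dx\to0\tag{17}
$$

*as $\varepsilon\to0$. Here $q=\sqrt{s_0^2+t^2}$ and $\gamma=(1-\dot q^2)^{-1/2}=q/s_0$.*

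For $s_0=M_0/(V_1Q_\omega)$, this is the trajectory of Refs. [1,2,6]. The starting point is immaterial, since a translation changes $V$ by a constant.

*Proof.* In $x>|t|$, put $x=s\cosh\tau$ and $t=s\sinh\tau$, so that $\partial_t\pm\partial_x=e^{\mp\tau}(s^{-1}\partial_\tau\pm\partial_s)$. Take

$$
\Psi=e^{i\varepsilon xt/2-i\Omega\tau}\big(e^{\tau/2}w(z),\,e^{-\tau/2}w(z)^*\big),
$$

with $z=s-s_0$, $s_0=\ell/\varepsilon$ and $\Omega=\ell(\omega-\ell/2)/\varepsilon$. Substitution reduces (1) exactly to (11), with

$$
N(y)=\frac{\ell(\omega-\ell/2)}{\ell+y}+\frac{\ell+y}2,\qquad \Gamma(y)=\frac1{\ell+y}.
$$

Thus $\mathcal M=(Q_\omega-M_0/\ell)/4$, which changes sign at $\ell_0=M_0/Q_\omega$.

The function $N$ is either increasing, or positive and convex. For $\ell=\ell_0$, the set $|N|<1$ is therefore a bounded interval containing $0$. Choose $y_-<0<y_+$ in it, so close to its ends that, on each side, the integral of $k(N)$ beyond $y_\pm$ is less than half the integral between $0$ and $y_\pm$. The region $y_-\le\varepsilon z\le y_+$ will be called the core.

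Apply Lemma 2, with $\delta$ small and $\ell$ near $\ell_0$, to $w(z)$ and to $w(-z)^*$. This gives functions $F_\pm\to h\pm\mathcal M$. Their sum has opposite signs at $h=\pm1$, and their difference has opposite signs at the ends of the $\ell$ interval. By the Poincaré–Miranda theorem they have a common zero, and $\ell\to\ell_0$ there.

Now let $\Lambda=e^{c_0/\varepsilon}$, and continue $w$ from the core to $e^{-\Lambda}\le s\le e^{\Lambda}$. Use Lemma 3 with $\Phi=\sqrt s\,(w,w^*)$, $\chi=2r$ and $\eta=\Lambda^{-2}$.

Since $\nu\ge\varepsilon s/4\ge2$ for $s\ge C/\varepsilon$, the second term in (16) integrates to at most $C(\sqrt\eta+\eta\Lambda)/\varepsilon$, which tends to zero. The third contributes at most $4$, as long as $\int r\,ds\le1/\Lambda$ outside the core. Under this condition, (15) and the choice of $y_\pm$ give

$$
sr\le\Lambda^{12}e^{-c_1/\varepsilon}
$$

outside the core, with $c_1>0$ independent of $c_0$. It follows that $\int r\,ds\le2\Lambda^{13}e^{-c_1/\varepsilon}$ there. For $c_0=c_1/15$ this is less than $1/\Lambda$, so the condition persists on the whole interval.

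Take as initial data $(w,w^*)$ times a smooth cutoff, equal to one on $[2e^{-\Lambda},e^\Lambda/2]$ and supported in $[e^{-\Lambda},e^\Lambda]$. For $|t|\le e^{\Lambda/2}$, the core lies in the domain of dependence of the former interval, because $x+|t|\le2|t|+s$ and $x-|t|=s^2/(x+|t|)$. In the core, the solution thus equals the exact one.

At fixed $t$ one has $\rho\,dx=2r\,ds$ in the core. Its charge is therefore constant, and the charge outside it remains at most $2/\Lambda$. Finally, $\zeta=\gamma(x-q)$ vanishes at $s=s_0$, and $d\zeta/ds=qs/(xs_0)\to1$ for bounded $z$, uniformly in $t$. Together with $w\to w_\omega$, this proves (17) for any $c<c_0$. ∎

### C. Harmonic potential

Let $V=\varepsilon^2x^2/2$, so that $\varepsilon=\sqrt{V_2}$. The tunneling action is

$$
S(\omega)=2\int_0^\infty k(\omega-y^2/2)\,dy=\tfrac83\big[(1-m)\mathbf K(m)+\omega\mathbf E(m)\big],\qquad m=\tfrac{1+\omega}2.\tag{18}
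$$

Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of parameter $m$. The second form holds for $|\omega|<1$ and follows from the substitution $y=2\sqrt m\cos\phi$.

**Theorem 3.** *For each admissible $\omega$ and $0<\delta<S(\omega)$, there are solutions such that, as $\varepsilon\to0$,*

$$
\sup_{|t|\le L}\|\Psi(\cdot,t)-e^{-i\omega t}(w_\omega,w_\omega^*)\|\to0,\qquad L=e^{[S(\omega)-\delta]/\varepsilon}.\tag{19}
$$

*Proof.* The field $e^{-i\omega t}(w,w^*)$ solves (1) if $w(x)$ solves (11) with $N=\omega-y^2/2$ and $\Gamma=0$. Now $\mathcal M=0$, so $F$ vanishes for some $h$, for any fixed $\bar y<\sqrt{2(1+\omega)}$. Extend this solution by $w(-x)=w(x)^*$.

For $x\ge\bar y/\varepsilon$, use Lemma 3 with $\Phi=(w,w^*)$, $\chi=2r$ and $\eta=\varepsilon$. The second term in (16) integrates to at most $\int_0^\infty|1-N^2|^{-1/2}dy<\infty$. The third is bounded as long as $\int_{\bar y/\varepsilon}^xr\le\varepsilon$.

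Take $\bar y$ close to $\sqrt{2(1+\omega)}$, and take the loss in (15) small. Then

$$
r(x)\le e^{-[S(\omega)-\delta/2]/\varepsilon}.
$$

Up to $x=3L$, the integral of this bound is at most $3e^{-\delta/(2\varepsilon)}<\varepsilon$. The bound therefore holds up to $3L$.

Cut off the profile smoothly between $|x|=2L$ and $3L$. By finite propagation speed, the resulting solution is exactly stationary for $|x|,|t|\le L$. During these times the charge in $|x|>L$ is constant and exponentially small, which proves (19). ∎

## V. Maximal lifetime under the harmonic potential

Differentiation of (18) gives $S'=2(2\mathbf E-\mathbf K)$, which is strictly decreasing. The maximum $S_*$ of $S$ thus occurs where $\mathbf K=2\mathbf E$. This is the classical equation of Euler's figure-eight elastica, with root $m_*\approx0.8261$, so

$$
\omega_*=2m_*-1\approx0.652,\qquad S_*=\tfrac43\mathbf K(m_*)\approx3.095.
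$$

The proof below needs only $S_*\ge S(1/2)>3$, which follows from the tabulated bounds $\mathbf K(3/4)>2.15$ and $\mathbf E(3/4)>1.21$ [19].

Let $R=\lceil\varepsilon^{-4}\rceil$. This far exceeds the amplitude $O(1/\varepsilon)$ of the collective coordinate oscillations. Define the lifetime of a nonzero solution as its dwell time,

$$
\mathcal T=\frac1Q\int_{\mathbb R}\int_{|x|\le R}\rho\,dx\,dt.
$$

**Theorem 4.** *Fix $Q_0$. For small $\varepsilon$, every solution of either model with $0<Q\le Q_0$ satisfies*

$$
\mathcal T\le C(Q_0)\,\varepsilon^{-80}e^{S_*/\varepsilon}.\tag{20}
$$

*For the GN model and $Q_0>Q_{\omega_*}\approx2.32$,*

$$
\lim_{\varepsilon\to0}\varepsilon\ln\sup_{0<Q\le Q_0}\mathcal T=S_*.\tag{21}
$$

The idea is to integrate inward from $x=R$, where the total flux is known to be bounded. The difficulty is that the nonlinearity creates new frequencies, which may grow faster than the original ones.

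### A. An inequality for the action

Define

$$
k_E(y)=k(E-y^2/2),\qquad G(y_1,y_2)=\sup_{E\in\mathbb R}\int_{y_1}^{y_2}k_E\,dy,\qquad g(y)=G(y,\infty).
$$

The integral $\int_0^\infty k_E$ vanishes for $E\le-1$ and decreases for $E\ge1$. Hence $\sigma:=g(0)=S_*/2>3/2$.

**Lemma 4.** *With $D(y)=\min(y/3,\sigma/2)$ and $0\le y_1\le y_2$,*

$$
g(y)\le\sigma-D(y),\qquad G(y_1,y_2)\le3D(y_2)-D(y_1).\tag{22}
$$

*Proof.* The second inequality follows from $G\le\min(y_2-y_1,\sigma)$.

The function $g$ is nonincreasing and Lipschitz. For $y>0$, it is the maximum over $\nu=E-y^2/2$ of the $C^1$ function

$$
\varphi(\nu)=\int_0^\infty\frac{k(\nu-s)}{\sqrt{y^2+2s}}\,ds.
$$

This function is nondecreasing for $\nu\le0$ and decreasing for $\nu\ge1$, so it has a maximizer $\nu\in[0,1]$. Keeping the corresponding $E$ fixed while lowering $y$ shows that $-g'(y)\ge k(\nu)$ almost everywhere.

First let $y\le1/3$. Using the value of $k$ as the integration variable, the condition $\varphi'(\nu)=0$ reads

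$$
\int_0^1\frac{dc}{\sqrt{y^2+2\nu+2\sqrt{1-c^2}}}=\int_{k(\nu)}^1\frac{dc}{\sqrt{y^2+2\nu-2\sqrt{1-c^2}}}.
$$

Suppose that $k(\nu)\le1/3$, so that $2\nu>1.88$. Since $\sqrt{1-c^2}\ge1-c$, the left side is at most $\sqrt{3.88}-\sqrt{1.88}<0.6$. Since $\sqrt{1-c^2}\ge1-c^2$, Jensen's inequality bounds the right side below by

$$
\int_{1/3}^1\frac{dc}{\sqrt{1/9+2c^2}}\ge\frac23\sqrt{\frac{27}{29}}>0.64.
$$

This contradiction shows that $-g'\ge1/3$ almost everywhere on $(0,1/3]$.

For general $y$, integration by parts turns $\varphi'(\nu)=0$ into $k(\nu)=y\int_y^\infty k_E(z)z^{-2}dz$. Also $\int_y^\infty k_E(z)z\,dz\le\pi/2$. Hölder's inequality gives $g^3\le(\pi/2)^2\int_y^\infty k_Ez^{-2}dz$, and therefore

$$
-g'\ge4yg^3/\pi^2.
$$

Since $\sigma>3/2$, the log-concave function $y(\sigma-y/3)^3$ exceeds $\pi^2/12$ at $y=1/3$ and at $y=3\sigma/2$, hence also between them.

On $[0,3\sigma/2]$, the function $g+y/3$ thus has nonpositive derivative almost everywhere on the set where it exceeds $\sigma$. It equals $\sigma$ at $y=0$, so it never exceeds $\sigma$. For larger $y$, monotonicity gives $g\le\sigma/2$. ∎

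### B. Proof of Theorem 4

In Sec. III take $p=1$, $\alpha=\varepsilon^2$ and $b=11/24$. Then $\delta_R\le C\varepsilon^{1/6}$, so (10) holds with a constant independent of small $\varepsilon$.

For an integer $n$ and $0\le x\le R$, let $J_n(x)=[nR-x,(n+1)R+x]$. For $j=0,\dots,R$, put $a_j=\|\Psi(j,\cdot)\|_{L^2(J_n(j))}$, and let $\mathcal F_n=a_R^2$. By (10),

$$
\sum_n\mathcal F_n\le CQ.\tag{23}
$$

Let $\mathcal U(x_1,x_2)$ propagate the linear part of (1) from $x_2$ to $x_1$, acting on $L^2(dt)$. At frequency $E$ it solves the system of Lemma 3, with $\nu=E-V$ and $f=0$. The choice $\eta=R^{-2}$ and Plancherel's theorem give

$$
\|\mathcal U(x_1,x_2)\|\le CR^6e^{G(\varepsilon x_1,\varepsilon x_2)/\varepsilon},\qquad 0\le x_1\le x_2\le R.
$$

The result on $J_n(x_1)$ depends only on the data on $J_n(x_2)$.

Consider the trapezoid between $x=j$ and $x=j+1$. Along a right-moving characteristic, the integral of the cubic term is at most $2u^\sharp\int|v|^2dx\le u^\sharp\|v^\sharp\|^2$. By (4), its $L^2$ norm is at most $Ca_{j+1}^3$, and the same holds in the other direction. Subtracting the linear solution and using the Minkowski and Gronwall inequalities gives

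$$
\|\Psi(j,\cdot)-\mathcal U(j,j+1)\Psi(j+1,\cdot)\|_{L^2(J_n(j))}\le Ca_{j+1}^3.
$$

Telescoping these steps yields, with $B=CR^6\ge1$,

$$
a_j\le Be^{g(\varepsilon j)/\varepsilon}a_R+B\sum_{l=j+1}^Re^{G(\varepsilon j,\varepsilon l)/\varepsilon}a_l^3.
$$

Set $\tilde a_j=a_je^{D(\varepsilon j)/\varepsilon}$ and $\beta=Be^{\sigma/\varepsilon}a_R$. By Lemma 4,

$$
\tilde a_j\le\beta+B\sum_{l=j+1}^R\tilde a_l^{\,3}.
$$

Let $I_n=\int_{nR}^{(n+1)R}\int_0^R\rho\,dx\,dt$. There are two cases.

- If $8BR\beta^2\le1$, downward induction gives $a_j\le\tilde a_j\le2\beta$. By (4), $I_n\le CR\beta^2$.
- If $8BR\beta^2>1$, charge conservation gives $I_n\le Q_0R\le8Q_0BR^2\beta^2$.

In both cases $I_n\le CR^{20}e^{S_*/\varepsilon}\mathcal F_n$. Summing with (23), and repeating the argument for $x<0$, proves (20).

If $Q_\omega<Q_0$, the solutions of Theorem 3 have charge below $Q_0$ and $\mathcal T\ge L$ for small $\varepsilon$. Therefore $\liminf\varepsilon\ln\sup\mathcal T\ge S(\omega)$. In the GN model the frequency $\omega_*$ is admissible, which proves (21). ∎

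In the ABS model, $\omega_*$ lies just outside the range of existence. As $Q_0$ grows, the lower exponent approaches $S(1/\sqrt2)$, which is slightly below $S_*$.

## VI. Conclusions

Under a harmonic potential, no GN or ABS soliton is stable for all time. Every classical solution of finite charge becomes two outgoing pulses, and the same is true for all potentials satisfying (5). This is compatible with the simulations of Ref. [6]. For their value $V_2=10^{-4}$, the asymptotic scale $e^{S(\omega)/\sqrt{V_2}}$ exceeds $10^{100}$ at every soliton frequency.

In the GN model, the largest lifetime exponent among solutions of bounded charge is $S_*$, provided the bound exceeds $Q_{\omega_*}$. It is reached by the soliton of frequency $\omega_*$. Under a linear potential, the hyperbolic motion of the collective coordinate theory is realized by true solutions over doubly exponential times.

Theorems 1 and 4 hold for arbitrary data, whereas Theorems 2 and 3 concern prepared data and do not assert that all nearby solutions live as long. Two questions remain open. One is the lifetime of a given oscillating soliton, which is only bounded from above here. The other is the final state under a linear potential, which is the excluded endpoint $p=0$ of (5).

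## References

1. Y. Nogami, F. M. Toyama, and Z. Zhao, J. Phys. A **28**, 1413 (1995).
2. F. G. Mertens, N. R. Quintero, F. Cooper, A. Khare, and A. Saxena, Phys. Rev. E **86**, 046602 (2012).
3. N. V. Alexeeva, I. V. Barashenkov, and A. Saxena, Ann. Phys. **403**, 198 (2019).
4. F. G. Mertens, B. Sánchez-Rey, and N. R. Quintero, J. Phys. A **54**, 405702 (2021).
5. T. I. Lakoba, Phys. Lett. A **382**, 300 (2018).
6. D. Mellado-Alcedo and N. R. Quintero, "Stability of nonlinear Dirac solitons under the action of external potential," Chaos **34**(1) (2024); arXiv:2512.18284.
7. N. Boussaïd, A. Comech, J. Lührmann, and M. McNulty, arXiv:2612.48702.
8. M. S. Plesset, Phys. Rev. **41**, 278 (1932).
9. R. Giachetti and E. Sorace, Phys. Rev. Lett. **101**, 190401 (2008).
10. Y. Zhang and Q. Zhao, arXiv:1707.08881.
11. S. Herr, C. Maulén, and C. Muñoz, arXiv:2503.05410.
12. N. R. Quintero, F. G. Mertens, F. Cooper, A. Saxena, and A. R. Bishop, Phys. Rev. E **96**, 052219 (2017).
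13. V. Delgado, Proc. Amer. Math. Soc. **69**, 289 (1978); H. Huh, Lett. Math. Phys. **103**, 927 (2013).
14. S. Machihara, K. Nakanishi, and K. Tsugawa, Kyoto J. Math. **50**, 403 (2010); T. Candy, Adv. Differential Equations **16**, 643 (2011).
15. J. P. Boyd, *Weakly Nonlocal Solitary Waves and Beyond-All-Orders Asymptotics* (Kluwer, 1998).
16. H.-H. Chen and C.-S. Liu, Phys. Rev. Lett. **37**, 693 (1976).
17. H. Li and J. Wang, arXiv:2611.16568.
18. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
19. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1965), Chap. 17.
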